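\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{question*}{Question}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Ind}{\mathbf{Ind}}
\newcommand{\Sind}{\mathbf{Sind}}
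\newcommand{\Rec}{\mathbf{Rec}}
\newcommand{\Psh}{\mathbf{Psh}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\El}{{\textstyle\int}}

\title[Sifted cocompletions and finite accessibility]{A short proof that sifted cocompletions need not be finitely accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{sifted colimit, generalized variety, finitely accessible category, finitely presented monoid}
\subjclass[2020]{18C35}

\begin{document}

\begin{abstract}
Kawase recently found small categories whose cocompletions under sifted colimits are not finitely accessible.
We give a simpler family of examples, for which the proof uses only one chain of subobjects of the terminal presheaf.
A variant yields a finitely presented monoid with the same property, which answers a question of Kawase.
\end{abstract}

\maketitle

\section{Introduction}

An object of a category is \emph{finitely presentable} if its covariant hom-functor preserves filtered colimits.
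A locally small category with filtered colimits is \emph{finitely accessible} if all of its objects are filtered colimits of objects from a fixed set of finitely presentable ones.
Up to equivalence, these are the free cocompletions $\Ind(\A)$ of small categories $\A$ under filtered colimits.

In universal algebra one also uses the larger class of \emph{sifted} colimits, those which commute with finite products in $\Set$.
The free cocompletion $\Sind(\A)$ under sifted colimits is the closure of the representables under such colimits in the presheaf category $\Psh(\A)$.
Ad\'amek and Rosick\'y \cite{AR01} studied the categories of this form, with $\A$ small, under the name \emph{generalized varieties}.
They observed that these are $\aleph_1$-accessible \cite[Remark~4.8(2)]{AR01}, and asked for more.

\begin{question*}[{\cite[4.9(1)]{AR01}}]
Must a generalized variety be finitely accessible?
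\end{question*}

There are positive results for special $\A$.
When $\A$ has finite coproducts \cite[Corollary~7.4]{ARV11} or pullbacks \cite[Theorem~5.1]{Che21}, one has $\Sind(\A)\simeq\Ind(\Rec(\A))$, where $\Rec$ freely adjoins reflexive coequalizers.
The category $\Sind(\A)$ is also finitely accessible when $\A$ is finite \cite[Corollary~3.4]{Kaw26}.
The general question was settled by Kawase.

\begin{theorem*}[{\cite[Theorem~2.9]{Kaw26}}]
For some small category $\A$, the cocompletion $\Sind(\A)$ fails to be finitely accessible.
\end{theorem*}

More precisely, from any small sifted category $\cS$ that is not filtered, Kawase builds a category $\A$ such that $\Sind(\A)\neq\Ind(\A)$, although all finitely presentable objects of $\Sind(\A)$ are representable.
Its objects are objects of $\cS$ equipped with a level in $\bN$.
Its non-identity morphisms raise the level and are labelled by finite subsets of $\bN$, subject to a condition relating labels to levels.
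Restricting the labels gives a family of colimits of representables, from which two chains with terminal colimit are selected.
The main lemma \cite[Lemma~2.7]{Kaw26} then uses a second family of presheaves, which record the labels, to control the objects that map into both chains.

In Section~\ref{sec:main} we prove the theorem in the same generality with a simpler category.
We take for $\A$ the subcategory of $\cS\times(\bQ,\le)$ formed by the identities and the morphisms that strictly raise the rational level.
The objects of level less than $t$ determine a subobject $U_t$ of the terminal presheaf.
It lies in $\Sind(\A)$, and
\[
    U_t=\bigcup_{r<t}U_r .
\]
This equation forces a finitely presentable object to have an element of greatest level, and such an element represents it.
The labels, the two families of presheaves built from them, the second chain and the main lemma of \cite{Kaw26} are no longer needed.

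We keep three ideas from \cite{Kaw26}: the aim of making all finitely presentable objects representable, the use of strictly increasing levels over $\cS$, and the observation reproved below as Lemma~\ref{lem:maximal}.
The new ingredient is the density of the levels.
The mechanism is familiar from domain theory, where it explains why the continuous lattice $[0,1]$ is not algebraic; see \cite{Gie03}.

Kawase also asks whether $\Sind(\cC)$ is finitely accessible whenever $\cC$ is finitely presented \cite[Open Problem~3.6]{Kaw26}.
In Section~\ref{sec:fp}, which is not needed for the theorem above, we show that this fails even for monoids.

\section{Counterexamples}\label{sec:main}

For a presheaf $P$ on $\cC$, we write $\El P$ for its category of elements.
A morphism $(A,x)\to(B,y)$ in $\El P$ is a morphism $f\colon A\to B$ with $P(f)(y)=x$, so $P$ is representable exactly when $\El P$ has a terminal object.
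Filtered colimits are sifted, so in $\Sind(\cC)$ they are computed as in $\Psh(\cC)$.
Beyond this, we use only the following standard results.

\begin{fact}\label{fact}
Let $\cC$ be a small category and $P$ a presheaf on it.
\begin{enumerate}
\item $\cC$ is sifted if and only if it is non-empty and, for all objects $X_0,X_1$, the category of cospans $X_0\to\cdot\leftarrow X_1$ is non-empty and connected \cite[Section~1]{AR01}.
\item $P\in\Sind(\cC)$ if and only if $\El P$ is sifted \cite[Theorem~2.6]{AR01}.
\item $P$ is a filtered colimit of representables if and only if $\El P$ is filtered \cite[2.24]{AR94}.
\end{enumerate}
\end{fact}

Throughout, $\cS$ is any small category that is sifted and not filtered.
The walking reflexive pair will do, as will the monoids of Example~\ref{eg:monoids}.

\begin{construction}[The category $\A$]
For a poset $D$, let $\cS_D$ be the subcategory of $\cS\times D$ consisting of all objects, their identities, and all morphisms $(X,p)\to(Y,q)$ with $p<q$.
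We call $p$ the \emph{level} of $(X,p)$, and name a morphism by its component in $\cS$.
Put $\A:=\cS_\bQ$, where $\bQ$ has its usual order.
\end{construction}

\begin{lemma}\label{lem:sifted}
If every finite subset of $D$ has a strict upper bound, then $\cS_D$ is sifted and not filtered.
\end{lemma}

\begin{proof}
Both $\cS$ and $D$ are non-empty, hence so is $\cS_D$.
Fix objects $(X_0,p_0)$ and $(X_1,p_1)$.
A cospan $c=(X_0\to Y\leftarrow X_1)$ in $\cS$ and a level $q>p_0,p_1$ give a cospan $c_q$ in $\cS_D$ with vertex $(Y,q)$.
Such cospans exist, and every cospan from the two objects maps to one of them, by raising the level of its vertex.
A morphism of cospans $c\to c'$ in $\cS$, possibly an identity, gives morphisms
\[
    c_q\longrightarrow c'_r\longleftarrow c'_{q'}
\]
for any $q,q'>p_0,p_1$, on choosing $r>q,q'$.
As the cospans from $X_0,X_1$ in $\cS$ form a connected category, all the $c_q$ lie in one component.
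Thus $\cS_D$ is sifted.

Since $\cS$ is non-empty and has cospans but is not filtered, it has a pair $f,g\colon X\to Y$ that no morphism coequalizes.
For $p<q$, no morphism of $\cS_D$ coequalizes $f,g\colon(X,p)\to(Y,q)$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemma~2.6]{Kaw26}}]\label{lem:maximal}
Let $\cC$ be a small category and $P\in\Sind(\cC)$.
If some $z\in\El P$ has no outgoing morphism other than $\id_z$, then $P$ is representable.
\end{lemma}

\begin{proof}
Let $x\in\El P$.
The second leg of any cospan $x\to\cdot\leftarrow z$ is $\id_z$, and so is any morphism between two such cospans.
These cospans therefore form the discrete category on the set of morphisms $x\to z$.
Since $\El P$ is sifted, this set is a singleton.
So $z$ is terminal.
\end{proof}

\begin{notation}[The presheaves $U_t$]
For $t\in\bR\cup\{\infty\}$, define a subpresheaf of the terminal presheaf on $\A$ by
\[
    U_t(X,p):=
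    \begin{cases}
        \{*\} & \text{if } p<t,\\
        \varnothing & \text{otherwise.}
    \end{cases}
\]
Its category of elements is $\cS_D$ for $D=\{p\in\bQ\mid p<t\}$, so $U_t\in\Sind(\A)$ by Lemma~\ref{lem:sifted}.
\end{notation}

\begin{proposition}\label{prop:fp}
If $P$ is finitely presentable in $\Sind(\A)$, then $P$ is representable.
\end{proposition}

\begin{proof}
Let $L:=\{p\in\bQ\mid P(X,p)\neq\varnothing\text{ for some }X\}$.
This set is non-empty because $\El P$ is.
Put $t:=\sup L\in\bR\cup\{\infty\}$.

Suppose that $t\notin L$.
Then there is a morphism $P\to U_t$.
Now $U_t$ is the union, hence the filtered colimit, of the chain $(U_r)_{r<t}$.
So this morphism factors through $U_r$ for some real $r<t$.
This makes $r$ an upper bound of $L$, a contradiction.

Hence $t\in L$, and $P$ has an element $z$ of greatest level.
Non-identity morphisms of $\A$ raise the level, so Lemma~\ref{lem:maximal} applies to $z$.
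\end{proof}

\begin{theorem}\label{thm:main}
For every small sifted non-filtered category $\cS$, the generalized variety $\Sind(\cS_\bQ)$ is not finitely accessible.
\end{theorem}

\begin{proof}
Otherwise, by Proposition~\ref{prop:fp}, the object $U_\infty$ would be a filtered colimit of representables.
Then $\El U_\infty\cong\cS_\bQ$ would be filtered, contrary to Lemma~\ref{lem:sifted}.
\end{proof}

\begin{example}\label{eg:monoids}
For $k\ge2$, let $M_k=\{1,a_1,\dots,a_k\}$ be the monoid in which $xa_i=a_i$ for all $x$ and $i$, viewed as a category with one object.
Nothing coequalizes $a_1$ and $a_2$, so $M_k$ is not filtered.
It is sifted, because its elements are idempotent and so every cospan $(x,y)$ is connected to $(1,1)$:
\[
    (x,y)\xrightarrow{\ y\ }(yx,y)\xleftarrow{\ y\ }(x,1)\xrightarrow{\ x\ }(x,x)\xleftarrow{\ x\ }(1,1).
\]
For $\cS=M_k$, the category $\A$ has the rationals as objects and $k+1$ morphisms $p\to q$ whenever $p<q$.
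Representables are finitely presentable in $\Sind(\A)$, so Proposition~\ref{prop:fp} shows that $\Sind(\A)$ determines $\A$ up to equivalence, and hence determines $k$.
We thus obtain infinitely many pairwise inequivalent counterexamples.
\end{example}

\section{The cocompletion of finitely presented categories}\label{sec:fp}

To obtain a finitely presented counterexample, we take levels in $\bZ^2$ with the product order, and let the category remember only differences of levels.
Density is then unavailable.
In its place we use Kawase's idea of two chains \cite[Proposition~2.8]{Kaw26}, which here are chains of half-planes.

\begin{construction}[The category $\B$]
View the additive monoid $\bN^2$ as a category with one object.
Let $\B$ be the subcategory of $\cS\times\bN^2$ consisting of all objects, their identities, and all morphisms $(s,v)$ with $v\neq0$.
We identify its objects with those of $\cS$.
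\end{construction}

\begin{lemma}\label{lem:presentation}
If $\cS$ is finite, then $\B$ is finitely presented.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis of $\bN^2$.
Take as generators the morphisms $(s,e_i)$, with $s$ in $\cS$ and $i\in\{1,2\}$.
They satisfy the finitely many relations
\[
    (s',e_j)(s,e_i)=(s's,e_j)(\id,e_i),
    \qquad
    (s',e_j)(s,e_i)=(s',e_i)(s,e_j),
\]
where $s,s'$ are composable.
The first kind turns any non-empty path of generators into one of the form
\[
    (s,e_{i_1})(\id,e_{i_2})\cdots(\id,e_{i_n}),
\]
and the second kind lets us arrange that $i_1\le\dots\le i_n$.
Composition is a bijection from these normal forms to the morphisms $(s,v)$ with $v\neq0$, while the empty paths correspond to the identities.
Hence these generators and relations present $\B$.
\end{proof}

\begin{theorem}\label{thm:fp}
The generalized variety $\Sind(\B)$ is not finitely accessible.
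\end{theorem}

\begin{proof}
For a down-closed subset $D\subseteq\bZ^2$, define a presheaf $W_D$ on $\B$ by
\[
    W_D(X):=D,\qquad W_D(s,v)(q):=q-v.
\]
A morphism $(X,p)\to(Y,q)$ in $\El W_D$ is a morphism of $\B$ of the form $(s,q-p)\colon X\to Y$, so $\El W_D\cong\cS_D$.
Lemma~\ref{lem:sifted} applies to $\bZ^2$ and to the half-planes
\[
    H_n:=\{(p_1,p_2)\mid p_1\le n\},\qquad K_n:=\{(p_1,p_2)\mid p_2\le n\}\qquad(n\in\bN).
\]
Thus $W:=W_{\bZ^2}$ and all $W_{H_n}$ and $W_{K_n}$ belong to $\Sind(\B)$, and $W$ is not a filtered colimit of representables.
It therefore suffices to show that any finitely presentable $P\in\Sind(\B)$ with a morphism $\varphi\colon P\to W$ is representable.

Since $W=\bigcup_nW_{H_n}=\bigcup_nW_{K_n}$, the morphism $\varphi$ factors through some $W_{H_m}$ and some $W_{K_n}$.
Every value $(p_1,p_2)$ of $\varphi$ then satisfies $p_1+p_2\le m+n$.
As $\El P$ is non-empty, we can choose $z\in\El P$ for which the sum of the coordinates of $\varphi(z)$ is greatest.
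A morphism $(s,v)\colon z\to z'$ in $\El P$ gives $\varphi(z')=\varphi(z)+v$, so $v=0$ and the morphism is an identity.
By Lemma~\ref{lem:maximal}, $P$ is representable.
\end{proof}

\begin{example}
For $\cS=M_2$, the category $\B$ is the submonoid
\[
    \{(1,0)\}\cup\bigl(M_2\times(\bN^2\setminus\{0\})\bigr)\subseteq M_2\times\bN^2 .
\]
By the proof of Lemma~\ref{lem:presentation}, it has a presentation with six generators and finitely many quadratic relations.
Theorem~\ref{thm:fp} thus answers \cite[Open Problem~3.6]{Kaw26} in the negative.
\end{example}

\section*{Use of generative AI}
The arguments and the text of this note were produced by Claude, an AI model made by Anthropic, starting from \cite{Kaw26}.

\end{document}
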